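\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{\lvert #1\rangle\langle #2\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Schatten classes via the triangle inequality]
{Schatten classes for Hilbert $C_0(X)$-modules via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stern and van Suijlekom showed that a $*$-strongly continuous family of
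operators is continuous in Schatten $p$-norm as soon as its Schatten $p$-norm
is a continuous function. We prove this, for all $1\le p<\infty$ at once, by
applying the triangle inequality to a block-diagonal operator. The same device
identifies the Schatten classes of any Hilbert $C_0(X)$-module with the
completions of its finite-rank operators. It follows that they are Banach
ideals of compact operators. Neither frames nor stabilization are needed, and
the module need not be countably generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An adjointable operator $T$ on a Hilbert $C_0(X)$-module can be viewed as a
family of Hilbert space operators $T_x$, indexed by the points of $X$. Stern
and van Suijlekom \cite{SvS} place $T$ in the $p$-th Schatten class when the
function $x\mapsto\tr|T_x|^p$ belongs to $C_0(X)$. This condition is convenient
to check, but it is not even evident that it is preserved by sums. The purpose
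of this note is to give a short and elementary proof of the theorem that
resolves this difficulty, and of the resulting structure of the Schatten
classes.

\subsubsection*{Continuity in Schatten norm}

The main result of \cite{SvS}, Theorem~3.18 there, concerns $*$-strongly
continuous families on a fixed Hilbert space $H$. It says that the scalar
condition above holds precisely when $T\in C_0(X,\Lc^p(H))$. We prove it as
Theorem~\ref{thm:main}, along the following lines. Approximate $T_x$ by a
finite-rank operator $K$. As $y\to x$, the finitely many rows and columns of
$T_y-T_x$ that meet $K$ tend to zero. Up to a small error, then, $T_y$ is the
direct sum of $K$ and $T_y-T_x$. But $p$-th powers of norms add in a direct
sum, and $K$ already accounts for almost all of $\norm{T_y}_p$.

\subsubsection*{Earlier proofs}

The proof in \cite[3.14--3.18]{SvS} shows that the finite compressions of $T$
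form a Cauchy sequence. It uses a variational formula for the Schatten norm,
Jensen's inequality, a factorization $T=S|T|^{1/2}$, H\"older's inequality,
and Dini's theorem for the diagonals of $|T|^p$ and $|T^*|^p$. For $p=1$, Crisp
and Rosbotham \cite[Section~3]{CR} gave another proof, which combines that
factorization with the Haagerup tensor product.

One can also approach the theorem through the older literature on trace
ideals. Its analogue for sequences is Gr\"umm's convergence theorem \cite{Gr},
whose treatment in \cite[Theorems~2.19 and~2.20]{Si2} passes through the
absolute values of the operators and of their adjoints. In fact weak
convergence suffices, see Simon \cite{Si1} and Arazy \cite{Ar}. For
$1<p<\infty$ this stronger statement follows from the uniform convexity of
$\Lc^p(H)$, which rests on the Clarkson--McCarthy inequalities \cite{Mc}. To
include $p=1$ one uses an inequality between the norms of the four blocks of an
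operator matrix, due to Arazy for the trace class. Its general form
\cite[Proposition~2.5]{DDDLS} is obtained from the pinching inequality, the
polar decomposition and H\"older's inequality.

Our proof of Theorem~\ref{thm:main} uses none of these tools. Beyond the
definition of $\norm{\cdot}_p$, it needs only that this is a norm for which the
finite-rank operators are dense. The underlying idea is classical: it is the
gliding hump argument for $\ell^p$, whose counterpart for functions is the
Brezis--Lieb lemma \cite{BL}. A closely related splitting in the Schatten
classes occurs in Kalton and Werner \cite[Lemma~6.1]{KW}. We claim no priority
for the device, and we have not been able to compare with the text of
Gr\"umm's original note. Our point is that this device alone suffices, both for
a fixed Hilbert space and for an arbitrary module.

\subsubsection*{Modules without frames}

In \cite[Theorems~3.25 and~3.28]{SvS}, the Schatten classes of a countably
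generated module are shown to be Banach ideals of compact operators by
reduction to the standard module, using Kasparov's stabilization theorem and
frames. Frames of multipliers serve the same purpose in \cite{CR}. Abedi and
Moslehian \cite{AM} study the supremum of the fiberwise norms, without imposing
continuity, over general $C^*$-algebras.

We apply the block-diagonal argument inside the module itself, together with
the usual local constructions for continuous fields \cite[Chapter~10]{Di}. The
outcome is Theorem~\ref{thm:closure}, an approximation by finite-rank operators
from which the remaining properties can be read off. It holds for every Hilbert
$C_0(X)$-module, including those that have no frame at all. Such modules exist
over every infinite compact Hausdorff space \cite{Li}.

\section{Preliminaries}

Throughout, $X$ is a locally compact Hausdorff space and $1\le p<\infty$.
Limits as $y\to x$ are taken along the neighbourhood filter of $x$. Inner
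products are linear in the second variable, and $\kb{v}{w}$ is the operator
$u\mapsto v\ip{w,u}$.

\subsection{Schatten norms on Hilbert spaces}

For a bounded operator $S$ on a Hilbert space $H$, put
$\norm{S}_p=(\tr|S|^p)^{1/p}\in[0,\infty]$, and let $\Lc^p(H)$ be the set on
which this is finite. We use the following textbook facts
\cite[Chapters~1 and~2]{Si2}.
\begin{enumerate}
\item[(S1)] $(\Lc^p(H),\norm{\cdot}_p)$ is a Banach space, the finite-rank
operators are dense in it, and $\norm{\,\kb{v}{w}\,}_p=\norm{v}\norm{w}$.
\item[(S2)] If $P$ is an orthogonal projection, $Q=1-P$, $K=PKP$ and $R=QRQ$,
then $\norm{K+R}_p^p=\norm{K}_p^p+\norm{R}_p^p$.
\item[(S3)] $\norm{S}\le\norm{S}_p=\norm{S^*}_p$, and
$\norm{BSC}_p\le\norm{B}\norm{S}_p\norm{C}$ for bounded operators
$B\colon H\to H'$ and $C\colon H'\to H$.
\end{enumerate}
Here (S2) is immediate from the definition, because $|K+R|^p=|K|^p+|R|^p$.
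Separability of $H$ plays no role, since countably many compact operators are
supported on a common separable subspace. Theorem~\ref{thm:main} depends only
on (S1) and (S2).

\subsection{Localization of Hilbert modules}

We refer to \cite[Chapter~1]{La} for the basic theory. Let $E$ be a Hilbert
$C_0(X)$-module and $\Lc(E)$ its $C^*$-algebra of adjointable operators. The
span $\Fc(E)$ of the operators $\kb{v}{w}$, with $v,w\in E$, is the two-sided
$*$-ideal of \emph{finite-rank} operators. Its norm closure is the ideal
$\Kc(E)$ of compact operators. As $C_0(X)$ is commutative, we may multiply
operators by functions $f\in C_0(X)$, and $f\kb{v}{w}=\kb{vf}{w}$.

The fiber $E_x$ is the Hilbert space obtained from the semi-inner product
$\ip{v,w}(x)$ on $E$. The images $v_x$ of the elements $v\in E$ are dense in
it, and $\norm{v}=\sup_x\norm{v_x}$. Since
$\ip{Tv,Tv}\le\norm{T}^2\ip{v,v}$, the formula $T_xv_x=(Tv)_x$ defines a
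$*$-homomorphism $\Lc(E)\to B(E_x)$, and $\norm{T}=\sup_x\norm{T_x}$. It takes
$\kb{v}{w}$ to $\kb{v_x}{w_x}$ and $fT$ to $f(x)T_x$.

For the standard module $E=C_0(X,H)$, every fiber is $H$. Applying $T$ and
$T^*$ to sections that are constant near a given point shows that the bounded
family $x\mapsto T_x$ is \emph{$*$-strongly continuous}: the maps
$x\mapsto T_xh$ and $x\mapsto T_x^*h$ are continuous for each $h\in H$.
Conversely, any such family acts pointwise as an adjointable operator.

\section{The Schatten classes of a Hilbert module}

\begin{definition}[{cf.\ \cite[Definition~3.2]{SvS}}]
The \emph{Schatten class} $\Lc^p(E)$ consists of those $T\in\Lc(E)$ for which
the function $x\mapsto\tr|T_x|^p$, or equivalently $x\mapsto\norm{T_x}_p$, is
finite and belongs to $C_0(X)$. For any $T\in\Lc(E)$ we write
$\norm{T}_p=\sup_x\norm{T_x}_p\in[0,\infty]$.
\end{definition}

\subsection{The standard module}

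We begin with the main theorem of \cite{SvS}.

\begin{theorem}\label{thm:main}
Let $H$ be a Hilbert space and let $T\colon X\to B(H)$ be $*$-strongly
continuous. Then $T\in C_0(X,\Lc^p(H))$ if and only if
$x\mapsto\norm{T_x}_p$ belongs to $C_0(X)$. Consequently,
\[
  \Lc^p(C_0(X,H))=C_0(X,\Lc^p(H)).
\]
\end{theorem}

\begin{proof}
Necessity is clear, because a norm is a continuous function. For sufficiency,
$T$ vanishes at infinity by assumption, so only continuity is at issue. Fix
$x\in X$, and put $D_y=T_y-T_x$ and $d=\limsup_{y\to x}\norm{D_y}_p$.

Let $K$ be any finite-rank operator on $H$. Choose an orthonormal basis
$e_1,\dots,e_n$ of $\ran K+\ran K^*$, let $P$ be the projection onto this
space, and let $Q=1-P$. Then $K=PKP$, and
\begin{equation}\label{eq:rows}
  D_y-QD_yQ=PD_y+QD_yP
  =\sum_{i=1}^n\bigl(\kb{e_i}{D_y^*e_i}+\kb{QD_ye_i}{e_i}\bigr)
\end{equation}
tends to $0$ in $p$-norm as $y\to x$, by $*$-strong continuity. By (S2) and the
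triangle inequality,
\begin{align*}
  \norm{K}_p^p+\norm{QD_yQ}_p^p
  &=\norm{K+QD_yQ}_p^p\\
  &\le\bigl(\norm{T_y}_p+\norm{K-T_x}_p+\norm{QD_yQ-D_y}_p\bigr)^p.
\end{align*}
Letting $y\to x$ gives
\[
  \norm{K}_p^p+d^p\le\bigl(\norm{T_x}_p+\norm{K-T_x}_p\bigr)^p.
\]
Now let $K\to T_x$ in $p$-norm. As $d$ does not depend on $K$, we obtain $d=0$.
\end{proof}

\begin{remark}
The saving comes from \eqref{eq:rows}. The estimates of
\cite[Lemma~3.16]{SvS} and \cite[Proposition~2.5]{DDDLS} control off-diagonal
blocks by diagonal data, and this is what calls for a factorization and
H\"older's inequality. If $P$ is held fixed while $y\to x$, the off-diagonal
blocks involve only finitely many vectors, and their convergence is part of the
hypothesis. In particular, we do use $*$-strong continuity, which adjointability
provides; we do not reprove the results on weak convergence in \cite{Ar,Si1}.
\end{remark}

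\subsection{Finite-rank approximation on general modules}

From here on, $E$ is an arbitrary Hilbert $C_0(X)$-module. Operators on
different fibers can no longer be subtracted, so we compare $T$ with elements
of $\Fc(E)$ instead of constant families.

\begin{lemma}\label{lem:finite}
We have $\Fc(E)\subset\Lc^p(E)$.
\end{lemma}

\begin{proof}
Let $F=\sum_{i=1}^n\kb{v_i}{w_i}$. Then $F_x=V_xW_x^*$, where
$V_x,W_x\colon\C^n\to E_x$ have columns $(v_i)_x$ and $(w_i)_x$. The Gram
matrices $V_x^*V_x$ and $W_x^*W_x$ define elements of the $C^*$-algebra
$C_0(X,M_n(\C))$, and hence so do their square roots $|V_x|$ and $|W_x|$. The
polar decompositions $V_x=U_1|V_x|$ and $W_x=U_2|W_x|$ give
$F_x=U_1|V_x||W_x|U_2^*$ and $|V_x||W_x|=U_1^*F_xU_2$. By (S3),
$\norm{F_x}_p=\norm{\,|V_x||W_x|\,}_p$, which is a $C_0$-function of $x$.
\end{proof}

\begin{theorem}\label{thm:closure}
An operator $T\in\Lc(E)$ belongs to $\Lc^p(E)$ if and only if for every
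$\epsilon>0$ there is $F\in\Fc(E)$ with $\norm{T-F}_p\le\epsilon$.
\end{theorem}

\begin{proof}
If such approximations exist, then $x\mapsto\norm{T_x}_p$ is a uniform limit of
functions $x\mapsto\norm{F_x}_p$, and so belongs to $C_0(X)$ by
Lemma~\ref{lem:finite}.

Conversely, let $T\in\Lc^p(E)$ and $\epsilon>0$. We first approximate $T$ near
a given point $x$. The projections $\Pi$ onto the finite-dimensional subspaces
of $\{v_x\mid v\in E\}$ increase strongly to the identity of $E_x$. Along this
net, $\Pi S\to S$ and $S\Pi\to S$ in $p$-norm for every $S\in\Lc^p(E_x)$: this
is clear in rank one, and follows in general from (S1) and (S3). Writing
$\Pi^\perp=1-\Pi$, we may therefore choose $\Pi$ so that
\begin{equation}\label{eq:choice}
  \bigl(\norm{T_x}_p+\norm{\Pi T_x\Pi^\perp+\Pi^\perp T_x\Pi}_p\bigr)^p
  -\norm{\Pi T_x\Pi}_p^p<\epsilon^p.
\end{equation}
Take $v_1,\dots,v_n\in E$ whose values at $x$ form a basis of $\ran\Pi$. Their
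Gram matrix $G=(\ip{v_i,v_j})_{ij}$ is invertible on an open neighbourhood $U$
of $x$. With $f\in C_c(U)$ equal to $1$ near $x$, put
\[
  P=\sum_{i,j}f\,(G^{-1})_{ij}\kb{v_i}{v_j}\in\Fc(E),\qquad Q=1-P.
\]
For $y$ near $x$, the operator $P_y$ is the orthogonal projection onto the span
of the $(v_i)_y$. In particular, $P_x=\Pi$.

The operators $K=PTP$ and $M=PTQ+QTP$ lie in the ideal $\Fc(E)$, and
$T-M=K+QTQ$. For $y$ near $x$, (S2) and the triangle inequality give
\begin{align*}
  \norm{(T-K-M)_y}_p^p
  &=\norm{T_y-M_y}_p^p-\norm{K_y}_p^p\\
  &\le\bigl(\norm{T_y}_p+\norm{M_y}_p\bigr)^p-\norm{K_y}_p^p.
\end{align*}
The last expression is continuous in $y$, by the hypothesis and
Lemma~\ref{lem:finite}, and at $y=x$ it is less than $\epsilon^p$ by
\eqref{eq:choice}. So $K+M$ approximates $T$ to within $\epsilon$ on a
neighbourhood of $x$.

We can thus cover the compact set $Z=\{y\mid\norm{T_y}_p\ge\epsilon\}$ by open
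sets $U_1,\dots,U_m$ and find $F_j\in\Fc(E)$ with
$\norm{(T-F_j)_y}_p<\epsilon$ for $y\in U_j$. Choose nonnegative
$\phi_j\in C_c(U_j)$ whose sum $\phi$ is at most $1$ and equals $1$ on $Z$. Then
$F=\sum_j\phi_jF_j\in\Fc(E)$ satisfies, for all $y\in X$,
\[
  \norm{(T-F)_y}_p\le(1-\phi(y))\norm{T_y}_p
  +\sum_j\phi_j(y)\norm{(T-F_j)_y}_p\le\epsilon.\qedhere
\]
\end{proof}

\subsection{The ideal structure and the trace}

The Schatten classes now inherit their properties from $\Fc(E)$. For countably
generated modules, the next statement is \cite[Theorems~3.25 and~3.28]{SvS}.

\begin{corollary}\label{cor:ideal}
The set $\Lc^p(E)$ is a two-sided $*$-ideal of $\Lc(E)$, lies inside $\Kc(E)$,
and is a Banach space under $\norm{\cdot}_p$. For $T\in\Lc^p(E)$:
\begin{enumerate}
\item $\norm{T}\le\norm{T}_p=\norm{T^*}_p$;
\item $\norm{BTC}_p\le\norm{B}\norm{T}_p\norm{C}$ for all $B,C\in\Lc(E)$;
\item if $S\in\Lc^q(E)$ and $\frac1p+\frac1q=\frac1r$ with $1\le q,r<\infty$,
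then $ST\in\Lc^r(E)$ and $\norm{ST}_r\le\norm{S}_q\norm{T}_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Homogeneity, the triangle inequality, (1) and (2) follow from (S1) and (S3) by
taking suprema over $X$. Since $\Fc(E)$ is a two-sided $*$-ideal,
Theorem~\ref{thm:closure} then shows that $\Lc^p(E)$ is one too, and that it is
contained in the operator norm closure $\Kc(E)$ of $\Fc(E)$.

A Cauchy sequence $(T_n)$ in $\Lc^p(E)$ has an operator norm limit
$T\in\Lc(E)$, by (1). For each $x$, the sequence $(T_n)_x$ converges in
$\Lc^p(E_x)$, necessarily to $T_x$. Hence
$\norm{T-T_n}_p\le\sup_{m\ge n}\norm{T_m-T_n}_p\to0$, and $T\in\Lc^p(E)$ by
Theorem~\ref{thm:closure}.

The estimate in (3) is the supremum over $X$ of the Hilbert space H\"older
inequality $\norm{S_xT_x}_r\le\norm{S_x}_q\norm{T_x}_p$
\cite[Theorem~2.8]{Si2}. Likewise
$\norm{ST-SF}_r\le\norm{S}_q\norm{T-F}_p$ for $F\in\Fc(E)$. As $SF\in\Fc(E)$,
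Theorem~\ref{thm:closure} gives $ST\in\Lc^r(E)$.
\end{proof}

Finally, we recover the $C_0(X)$-valued trace of \cite{SvS}.

\begin{corollary}
The formula $(\tr T)(x)=\tr T_x$ defines a linear contraction
$\tr\colon\Lc^1(E)\to C_0(X)$. It is the only continuous linear map with
$\tr\kb{v}{w}=\ip{w,v}$ for all $v,w\in E$.
\end{corollary}

\begin{proof}
We have $|\tr T_x|\le\norm{T}_1$ and $\tr\kb{v_x}{w_x}=\ip{w,v}(x)$. So $\tr$
is a contraction into the bounded functions on $X$ that maps $\Fc(E)$ into
$C_0(X)$. Both claims follow, because $\Fc(E)$ is dense in $\Lc^1(E)$.
\end{proof}

\end{document}
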